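\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}

\title{The optimal order of the eigenvalue gap\\ in decorated paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coutinho, Juliano and Spier proved that the eigenvalue support of an end vertex of a symmetric decorated path on $n$ vertices contains two eigenvalues at distance at most $\sqrt2$ or $1$, depending on the parity of $n$. We replace these constants by $4/\sqrt{n^2-1}$ for odd $n$ and $4/n$ for even $n$, under weaker hypotheses. Both bounds are attained for every $n$ when edge weights up to $1$ are allowed, and we construct unweighted trees showing that the order $1/n$ is optimal. We also remove the symmetry assumption: for any two strongly cospectral vertices joined by a unique path on $n$ vertices, the gap is less than $4.45/n$. As an application, $P_2$ and $P_3$ are the only connected simple graphs with perfect state transfer between two vertices separated by a bridge, wherever that bridge lies.

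The symmetric bounds come from counting the zeros of a continued fraction and from a residue computation. The general bound comes from the commutator of the adjacency matrix with a diagonal matrix.
\end{abstract}

\section{Introduction}

Take a path on the vertices $1,\dots,n$, with $n\ge2$, and identify each vertex $i$ with the root of a connected graph $G_i$. The resulting graph $G$ is a rooted product \cite{GM}, called a \emph{decorated path} in \cite{CJS}. A connected graph has this form exactly when $1$ and $n$ are joined by only one path, so any two vertices of a tree give an example. We allow loops and real weights in the $G_i$, and a weight $w_i\in(0,1]$ on the edge $\{i,i+1\}$. A graph is \emph{simple} if it has no loops and all its weights are $1$.

Let $\phi^G$ be the characteristic polynomial of the adjacency matrix $A$ of $G$, and put
\[
\alpha_i^G=\frac{\phi^G}{\phi^{G\setminus i}},\qquad \alpha_i=\alpha_i^{G_i}.
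\]
The zeros of $\alpha_1^G$ are the eigenvalues that have an eigenvector not vanishing at $1$. They form the \emph{eigenvalue support} $\Phi$ of that vertex. We write $\gap(G)$ for the least distance between two distinct elements of $\Phi$.

Coutinho, Juliano and Spier \cite[Theorem 1]{CJS} considered simple decorated paths under two conditions.
\begin{enumerate}[(1)]
\item For all $i$, $\alpha_i=\alpha_{n+1-i}$ (and, in the weighted case, $w_i=w_{n-i}$).
\item No element of $\Phi$ is a pole of any $\alpha_i$.
\end{enumerate}
For $G\ne P_2,P_3$, they proved $\gap(G)<\sqrt2$ if $n$ is odd and $\gap(G)\le1$ if $n$ is even. Our main result is that the gap decays with $n$, uniformly in the decorations.

\begin{theorem}\label{thm:sym}
Let $G$ be a decorated path satisfying (1). If $n$ is odd, assume also that no element of $\Phi$ is a pole of the middle function $\alpha_{(n+1)/2}$. Then
\[
\gap(G)\le
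\begin{cases}
4/n & \text{if $n$ is even},\\
4/\sqrt{n^2-1} & \text{if $n$ is odd}.
\end{cases}
\]
For every $n$, equality holds for some weighted path.
\end{theorem}

This improves the bounds of \cite{CJS} for all $n\ge5$. For $n\le4$, equality holds for $P_n$. Condition (2) has disappeared for even $n$, and we will see that what remains of it cannot be dropped for any odd $n$.

Given (1), condition (2) says that $1$ and $n$ are strongly cospectral \cite[Theorem 7]{CJS}. This property alone is enough, at a small cost in the constant.

\begin{theorem}\label{thm:gen}
Let $G$ be a decorated path in which $1$ and $n$ are strongly cospectral. Then
\[
\gap(G)\le 2\sqrt2\,\sin\frac{\pi}{2n}<\frac{4.45}{n}.
\]
\end{theorem}

The gap of the path $P_n$ has order $1/n^2$, so one might expect a faster decay for simple graphs. There is none, even for trees.

\begin{theorem}\label{thm:trees}
For every $n\ge2$ there is a simple tree $G$ which is a decorated path satisfying (1) and (2), with $\gap(G)>1/(n+1)$ if $n$ is even and $\gap(G)>1/(4n)$ if $n$ is odd.
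\end{theorem}

Thus the supremum of $\gap(G)$ has order exactly $1/n$, under the hypotheses of \cite{CJS} and under those of Theorem~\ref{thm:gen}. We do not determine the best constant for simple graphs.

The study of these gaps began with Coutinho, Godsil, Juliano and van Bommel \cite{CGJvB}, who treated $n=2$, and $n=3$ with $G_2=K_1$. After \cite{CJS}, the bound $\sqrt2$ was extended in \cite[Proposition 7]{CJS2} to nonadjacent strongly cospectral vertices that are each incident with a bridge separating them. Recently Song \cite[Theorem 3.1]{Song} proved the bound $\sqrt{2\kappa}$ for any nonadjacent strongly cospectral pair, where $\kappa\ge1$ counts certain neighbours of one of the two vertices. None of these bounds tends to zero with the distance. For weighted paths without decorations, Theorem~\ref{thm:sym} is the inequality behind Yung's speed limit for state transfer \cite{Yung,KXT}. The difficulty with decorations is that their poles can remove eigenvalues from $\Phi$.

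Our application is to quantum walks. Perfect state transfer across a bridge was ruled out, apart from $P_2$ and $P_3$, when the bridge is incident with one of the two vertices \cite{CGJvB,CJS2,Song}. We remove this restriction.

Section~\ref{sec:rational} counts the eigenvalues that the decorations can remove. Sections~\ref{sec:sym}, \ref{sec:gen} and \ref{sec:trees} prove Theorems~\ref{thm:sym}, \ref{thm:gen} and \ref{thm:trees}, respectively. Section~\ref{sec:pst} treats graphs with a single bridge and perfect state transfer.

\section{Rational functions and eigenvalue supports}\label{sec:rational}

Let $\cH$ be the set of rational functions of the form
\[
f(x)=x-b-\sum_p\frac{\lambda_p}{x-p},
\]
where $b$ and the poles $p$ are real, $\lambda_p>0$, and the sum is finite and possibly empty. We call $\lambda_p$ the \emph{mass} of $f$ at $p$, and we evaluate rational functions in $\R\cup\{\infty\}$. The following facts are standard (see \cite[Section 2]{CJS} and \cite[Section 2.3]{CJS2}).
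\begin{enumerate}[(a)]
\item A reduced quotient of monic real polynomials of degrees $m+1$ and $m$ lies in $\cH$ if and only if its zeros and poles are real, simple and interlacing. It then maps each of its $m+1$ branches increasingly onto $\R$.
\item If $f\in\cH$, then $1/f=\sum_z\mu_z/(x-z)$, summed over the zeros of $f$, with $\mu_z>0$ and $\sum_z\mu_z=1$.
\item For every graph $G$ and vertex $i$, we have $\alpha_i^G\in\cH$.
\item If $f,g\in\cH$ and $c>0$, then $f-c/g\in\cH$. Its poles are the poles of $f$ together with the zeros of $g$.
\end{enumerate}

In a decorated path, let $\beta_j$ and $t_j$ be the functions $\alpha_j^H$, where $H$ is the subgraph induced by $G_1\cup\dots\cup G_j$ and by $G_j\cup\dots\cup G_n$, respectively. Then $\beta_1=\alpha_1$, $t_n=\alpha_n$ and $t_1=\alpha_1^G$. Taking Schur complements gives the continued fraction recurrences of \cite{CJS}:
\begin{equation}\label{eq:rec}
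\beta_j=\alpha_j-\frac{w_{j-1}^2}{\beta_{j-1}},\qquad t_j=\alpha_j-\frac{w_j^2}{t_{j+1}}.
\end{equation}

\begin{lemma}\label{lem:match}
Let $1\le m<n$, and suppose $\theta$ is not a pole of any of $\alpha_1,\dots,\alpha_m$. Then $\theta\in\Phi$ if and only if $\beta_m(\theta)=w_m^2/t_{m+1}(\theta)$.
\end{lemma}

\begin{proof}
For $m=1$ this follows from $t_1=\beta_1-w_1^2/t_2$. For $m>1$, the condition for $m-1$ reads $t_m(\theta)=w_{m-1}^2/\beta_{m-1}(\theta)$. By \eqref{eq:rec}, this says that $\alpha_m-w_m^2/t_{m+1}$ and $\alpha_m-\beta_m$ agree at $\theta$. As $\alpha_m(\theta)$ is finite, it is equivalent to the condition for $m$.
\end{proof}

The next lemma shows that each value a pole can keep out of $\Phi$ is paid for by an extra zero of $\beta_k$.

\begin{lemma}\label{lem:count}
Let $1\le k<n$, and let $\Omega$ be the set of numbers outside $\Phi$ that are poles of at least one of $\alpha_1,\dots,\alpha_k$. Then $\beta_k$ has at least $k+|\Omega|$ zeros.
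\end{lemma}

\begin{proof}
Let $\nu_1$ be the number of poles of $\alpha_1$. For $j>1$, let $\nu_j$ be the number of poles of $\alpha_j$ that are not zeros of $\beta_{j-1}$. By (a), (d) and \eqref{eq:rec}, $\beta_k$ has exactly $k+\nu_1+\dots+\nu_k$ zeros.

Take $\tau\in\Omega$, and let $j$ be the least index for which $\tau$ is a pole of $\alpha_j$. If $j=1$, then $\tau$ is counted by $\nu_1$. If $j>1$, then $t_j(\tau)=\infty$ by (d). Since $\tau\notin\Phi$, Lemma~\ref{lem:match} with $m=j-1$ gives $\beta_{j-1}(\tau)\ne0$, so $\tau$ is counted by $\nu_j$.
\end{proof}

\section{Gaps in symmetric decorated paths}\label{sec:sym}

The odd case needs two lemmas. The first bounds the mass of poles that stay away from all zeros. It may be seen as a discrete analogue of the Deift--Simon bound on the measure of the absolutely continuous spectrum \cite{DS}.

\begin{lemma}\label{lem:mass}
Let $\gamma\in\cH$ and $\delta>0$. Let $I$ be a set of $k\ge1$ poles of $\gamma$, each at distance at least $\delta$ from every zero of $\gamma$. Then the total mass of $\gamma$ on $I$ is at least $k(k+1)\delta^2/2$.
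\end{lemma}

\begin{proof}
After decreasing $\delta$ slightly and passing to the limit at the end, we may assume that the intervals $[p-\delta,p+\delta]$, for $p\in I$, contain no zero of $\gamma$. By interlacing, they are disjoint and contain no poles other than their centres. Also $\gamma(p-\delta)>0>\gamma(p+\delta)$. Define
\[
h_\pm(x)=\prod_{p\in I}\frac{x-p}{x-p\mp\delta},\qquad Q=h_++h_--2.
\]
At real points outside the intervals, $h_+$ and $h_-$ are positive and $h_+h_-\ge1$, so $Q\ge0$. On $I$ we have $Q=-2$. At infinity,
\[
\log h_\pm=\pm\sum_{p\in I}\frac{\delta}{x-p}+\frac{k\delta^2}{2x^2}+O(x^{-3}),
\]
so $Q=k(k+1)\delta^2x^{-2}+O(x^{-3})$. The residues of $\gamma Q$ therefore sum to $k(k+1)\delta^2$.

The residue at $p\in I$ is $2\lambda_p$. At any other pole $\tau$ of $\gamma$, it is $-\lambda_\tau Q(\tau)\le0$. At $p\pm\delta$, it is a positive multiple of $\pm\gamma(p\pm\delta)$, and so is negative. Hence $2\sum_{p\in I}\lambda_p\ge k(k+1)\delta^2$.
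\end{proof}

The second lemma lets us discard a zero that is not in $\Phi$.

\begin{lemma}\label{lem:remove}
Let $\gamma\in\cH$, let $I$ be a nonempty set of its poles, and let $z$ be one of its zeros. There is a pole $p$ of $\gamma$ such that $\tilde\gamma=\gamma\cdot(x-p)/(x-z)$ lies in $\cH$, and the mass of $\tilde\gamma$ on $I\setminus\{p\}$ is at most the mass of $\gamma$ on $I$.
\end{lemma}

\begin{proof}
Put $s=\sum_{q\in I}\lambda_q/(z-q)$. If $s>0$, there is a pole to the left of $z$, and we let $p$ be the nearest one. If $s\le0$, there is a pole to the right of $z$, and we let $p$ be the nearest one. In both cases $(z-p)s\ge0$. Deleting a zero and an adjacent pole preserves interlacing, so $\tilde\gamma\in\cH$. Its mass on $I\setminus\{p\}$ is
\[
\sum_{q\in I}\lambda_q\,\frac{q-p}{q-z}=\sum_{q\in I}\lambda_q-(z-p)s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
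Put $k=\lfloor n/2\rfloor$, $w=w_k$, $\beta=\beta_k$ and $\delta=\gap(G)$, and let $\Omega$ be as in Lemma~\ref{lem:count}. Every pole of $\alpha_1,\dots,\alpha_k$ lies in $\Phi\cup\Omega$. Condition (1) gives $t_{n+1-k}=\beta$.

\begin{center}\textsc{even $n$}\end{center}

Here $t_{k+1}=\beta$, so by Lemma~\ref{lem:match} every solution of $\beta=\pm w$ lies in $\Phi\cup\Omega$. Each branch of $\beta$ contains one solution $\theta^-$ of $\beta=-w$ and one solution $\theta^+>\theta^-$ of $\beta=w$. By Vieta's formula, the sum of the solutions of $\beta=c$ is $c$ plus a constant. Summing over all branches gives
\[
\sum(\theta^+-\theta^-)=2w.
\]
This is the measure-preservation identity that \cite{CJS} applies to the two outer branches. By Lemma~\ref{lem:count} there are at least $k+|\Omega|$ branches, so at least $k$ of them have both $\theta^-$ and $\theta^+$ in $\Phi$. Thus $k\delta\le2w$, and $\delta\le4/n$.

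\begin{center}\textsc{odd $n$}\end{center}

Here $t_{k+1}=\alpha_{k+1}-w^2/\beta$. Let
\[
\gamma=\alpha_{k+1}-\frac{2w^2}{\beta}\in\cH.
\]
At a zero of $\beta$, both $t_{k+1}$ and $w^2/\beta$ are infinite. At a zero of $\gamma$, they are finite and equal. By Lemma~\ref{lem:match}, all zeros of $\beta$ and of $\gamma$ lie in $\Phi\cup\Omega$.

Let $I$ be the set of zeros of $\beta$ in $\Phi$, and $Z$ the set of zeros of $\gamma$ in $\Omega$. The zeros of $\beta$ are poles of $\gamma$, so at most $|\Omega|-|Z|$ of them lie in $\Omega$. Lemma~\ref{lem:count} then gives $|I|\ge k+|Z|$. By hypothesis no element of $I$ is a pole of $\alpha_{k+1}$, so by (b) the mass of $\gamma$ on $I$ is at most $2w^2$.

Apply Lemma~\ref{lem:remove} once for each element of $Z$. We obtain a function in $\cH$ with all its zeros in $\Phi$, and a set of at least $k$ of its poles, also in $\Phi$, of total mass at most $2w^2$. Lemma~\ref{lem:mass} gives $k(k+1)\delta^2/2\le2w^2$. As $4k(k+1)=n^2-1$, the bound follows.

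\begin{center}\textsc{equality}\end{center}

The path with edge weights $\sqrt{i(n-i)}$ has eigenvalues $n-1,n-3,\dots,1-n$ \cite{CDEL}. Dividing by its largest weight, $\sqrt{\lfloor n^2/4\rfloor}$, gives equality in both cases.
\end{proof}

To see that the hypothesis for $n=2k+1$ is needed, take the complete $t$-ary tree of depth $k$, with $t\ge2$, and a path joining two leaves through the root. Condition (1) holds. Every eigenvalue is $\sqrt t$ times an eigenvalue of one of $P_1,\dots,P_{k+1}$, so the gap tends to infinity with $t$. For $n=3$, unbounded gaps were already observed in \cite[Theorem 20]{CJS2}.

\section{Gaps without symmetry}\label{sec:gen}

Let $G$ be any connected graph, possibly weighted, with spectral decomposition $A=\sum_\theta\theta E_\theta$. Distinct vertices $u$ and $v$ are \emph{strongly cospectral} if $E_\theta e_v=\pm E_\theta e_u$ for every $\theta$ \cite{GS}. The sign splits the support of $u$ into two nonempty sets $\Phi^+$ and $\Phi^-$. In this section and in Section~\ref{sec:pst}, we write
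\[
\delta=\dist(\Phi^+,\Phi^-).
\]

For $\theta$ in the support, let $\psi_\theta=E_\theta e_u/\|E_\theta e_u\|$. Let $K^\pm$ be the span of the $\psi_\theta$ with $\theta\in\Phi^\pm$, and let $P^\pm$ be the orthogonal projection onto $K^\pm$. Then $P^\pm q(A)e_u=q(A)(e_u\pm e_v)/2$ for every polynomial $q$.

The space $K^+\oplus K^-$ is spanned by the vectors $A^je_u$ and contains $e_v$. Hence these vectors are linearly independent for $0\le j\le\dist(u,v)$. Gram--Schmidt turns them into orthonormal vectors $y_j=q_j(A)e_u$, with $\deg q_j=j$. The vectors $y_j'=q_j(A)e_v$ are orthonormal too. Note that $y_j$ and $y_j'$ are supported on the balls of radius $j$ about $u$ and $v$, respectively. So whenever the balls of radius $k-1$ are disjoint, the vectors
\[
y_j^\pm=(y_j\pm y_j')/\sqrt2\qquad(0\le j<k)
\]
are orthonormal and lie in $K^\pm$.

Given a real function $f$ on the vertices, let $F$ be the corresponding diagonal matrix. Define matrices $Y$ and $C$, indexed by $\Phi^+\times\Phi^-$, by
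\begin{equation}\label{eq:YC}
Y_{\theta\mu}=\psi_\theta^TF\psi_\mu,\qquad
C_{\theta\mu}=\psi_\theta^T(AF-FA)\psi_\mu=(\theta-\mu)Y_{\theta\mu}.
\end{equation}
With $\|\cdot\|_2$ the Frobenius norm, we get $\delta\|Y\|_2\le\|C\|_2$, as in the Davis--Kahan estimates \cite{DK}. Strong cospectrality supplies a lower bound for $\|Y\|_2$.

\begin{lemma}\label{lem:comm}
Let $c_0,\dots,c_{k-1}>0$. Suppose that, for each $j$, we have $f\ge c_j$ on the ball of radius $j$ about $u$, and $f\le-c_j$ on the ball of radius $j$ about $v$. Then
\[
\delta^2\sum_{j=0}^{k-1}c_j^2\le\sum_{ab\in E(G)}A_{ab}^2\,\bigl(f(a)-f(b)\bigr)^2.
\]
\end{lemma}

\begin{proof}
The balls of radius $k-1$ are disjoint, and
\[
(y_j^+)^TFy_j^-=\tfrac12\bigl(y_j^TFy_j-y_j'^{\,T}Fy_j'\bigr)\ge c_j.
\]
The matrix $Y$ represents the map $P^+F\colon K^-\to K^+$, so $\|Y\|_2^2\ge\sum_jc_j^2$. In an orthonormal basis extending the $\psi_\theta$, the antisymmetric matrix $AF-FA$ has $C$ and $-C^T$ as disjoint blocks. So $\|C\|_2^2\le\frac12\|AF-FA\|_2^2$, which is the right-hand side of the claimed inequality.
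\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Let $f$ take the value $f_i=\cos\frac{(2i-1)\pi}{2n}$ on all of $G_i$. These values decrease with $i$, and $f_{n+1-i}=-f_i$. So Lemma~\ref{lem:comm} applies with $u=1$, $v=n$, $k=\lfloor n/2\rfloor$ and $c_j=f_{j+1}$. We have $\sum_jc_j^2=n/4$. Only the edges of the path contribute to the right-hand side, which is at most
\[
\sum_{i=1}^{n-1}(f_i-f_{i+1})^2=4\sin^2\frac{\pi}{2n}\sum_{i=1}^{n-1}\sin^2\frac{i\pi}{n}=2n\sin^2\frac{\pi}{2n}.
\]
Thus $\gap(G)^2\le\delta^2\le8\sin^2(\pi/2n)$.
\end{proof}

\section{Trees with large gaps}\label{sec:trees}

We will choose decorations that split the spectrum into three distant clusters. Each cluster imitates a weighted path with well separated eigenvalues. For positive numbers $m_1,\dots,m_n$, let $J(m_1,\dots,m_n)$ be the adjacency matrix of the path with edge weights $\sqrt{m_im_{i+1}}$. Given $k\ge0$, put
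\[
m_i=\begin{cases}i&\text{if $i$ is even},\\2k+1-i&\text{if $i$ is odd},\end{cases}
\]
so that $m_{2k+1-i}=m_i$. Define
\[
J_k=J(m_1,\dots,m_{2k}),\qquad \hat J_k=J(m_1,\dots,m_k,\,k+\tfrac12,\,m_k,\dots,m_1).
\]
The matrix $J_k$ belongs to a family solved by Stoilova and Van der Jeugt \cite{SVdJ}. We include a short derivation of its spectrum.

\begin{lemma}\label{lem:even}
The eigenvalues of $J_k$ are $\pm2,\pm4,\dots,\pm2k$.
\end{lemma}

\begin{proof}
The matrix $J_k$ is similar to the map $L$ given by $(L\xi)_i=m_{i-1}\xi_{i-1}+m_{i+1}\xi_{i+1}$, where the formula for $m_i$ gives $m_0=m_{2k+1}=0$. Every $\xi\in\R^{2k}$ can be written uniquely as $\xi_i=(-1)^{\lfloor i/2\rfloor}g(i)$ for even $i$ and $\xi_i=(-1)^{\lfloor i/2\rfloor}h(i)$ for odd $i$, with polynomials $g,h$ of degree less than $k$. In these coordinates, $L$ sends $(g,h)$ to
\[
\bigl((2k-x)h(x+1)-(2k+2-x)h(x-1),\ \ (x-1)g(x-1)-(x+1)g(x+1)\bigr).
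\]
Up to terms of lower degree, it sends $(x^d,0)$ to $-2(d+1)(0,x^d)$, and $(0,x^d)$ to $-2(d+1)(x^d,0)$. So $L$ is block triangular, with eigenvalues $\pm2(d+1)$ for $0\le d<k$.
\end{proof}

For $\hat J_k$ we need an estimate. Put
\[
\rho_k(y)=\prod_{j=1}^k\Bigl(\frac{y-j}{y+j}\Bigr)^{(-1)^{k-j}}.
\]

\begin{lemma}\label{lem:rho}
If $1\le\ell\le k$, $\ell\equiv k\pmod2$ and $|y-\ell|\le1/4$, then $|\rho_k(y)|\le3/5$.
\end{lemma}

\begin{proof}
Let $a_j=|y-j|/(y+j)\le1$ for $j\ge0$, so $a_0=1$. Then $|\rho_k(y)|=a_\ell\,\Pi_+\Pi_-$, where
\[
\Pi_+=\frac{a_{\ell+2}}{a_{\ell+1}}\cdot\frac{a_{\ell+4}}{a_{\ell+3}}\cdots\frac{a_k}{a_{k-1}},\qquad
\Pi_-=\frac{a_{\ell-2}}{a_{\ell-1}}\cdot\frac{a_{\ell-4}}{a_{\ell-3}}\cdots.
\]
The second product ends with numerator $a_0$ or $a_1$, and is empty if $\ell=1$.

On each side of $y$, $\log a_j$ is concave in $j$. So the ratios of consecutive terms decrease as we move away from $\ell$. In one copy of $\Pi_+$, bound every factor but the first by the omitted ratio preceding it, and multiply by a second copy of $\Pi_+$. The product telescopes and gives
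\[
\Pi_+^2\le\frac{a_{\ell+2}}{a_{\ell+1}}\cdot\frac{a_k}{a_{\ell+1}}\le\frac{a_{\ell+2}}{a_{\ell+1}^2}.
\]
The final bound also holds if $\Pi_+$ is empty, as it is at least $1$. Likewise, $\Pi_-^2\le a_{\ell-2}/a_{\ell-1}^2$ when $\ell\ge2$.

If $\ell\ge2$, write $s=y-\ell$ and $\omega=y+\ell\ge15/4$. Then
\[
|\rho_k(y)|\le\frac{|s|\sqrt{4-s^2}}{1-s^2}\cdot\frac{\omega^2-1}{\omega\sqrt{\omega^2-4}}\le\frac8{15}\cdot\frac{11}{10}<\frac35,
\]
since the factor involving $\omega$ is decreasing. If $\ell=1$, then $a_1\le1/7$, $a_2\ge3/13$ and $a_3\le3/5$. So $|\rho_k(y)|\le a_1\sqrt{a_3}/a_2<1/2$.
\end{proof}

\begin{lemma}\label{lem:odd}
The eigenvalues of $\hat J_k$ are simple and at least $1/2$ apart.
\end{lemma}

\begin{proof}
Assume $k\ge1$. A mirror-symmetric path with positive weights has simple eigenvalues. Listed from the largest eigenvalue down, its eigenvectors are alternately symmetric and antisymmetric.

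Define polynomials in $y$ by $f_0=0$, $f_1=1$ and $f_{i+1}=(2y/m_i)f_i-f_{i-1}$ for $1\le i\le k$. In both $J_k$ and $\hat J_k$, an eigenvector for the eigenvalue $2y$ has entries proportional to $f_i/\sqrt{m_i}$ for $i\le k$. For $J_k$, the symmetric eigenvectors correspond to the zeros of $f_{k+1}-f_k$, and the antisymmetric ones to the zeros of $f_{k+1}+f_k$. These two polynomials have the same leading term, so Lemma~\ref{lem:even} gives
\[
\frac{f_{k+1}-f_k}{f_{k+1}+f_k}=\rho_k.
\]
Put $c=k+\frac12$. For $\hat J_k$, the antisymmetric condition is $f_{k+1}=0$, and the symmetric condition is $yf_{k+1}=cf_k$. For $y\ge0$, these read
\[
\rho_k(y)=-1\qquad\text{and}\qquad\rho_k(y)=\frac{c-y}{c+y},
\]
respectively.

The spectrum of $\hat J_k$ is symmetric about $0$ and contains $0$. So if the lemma fails, there are solutions $y_1\ge0$ of the first equation and $y_2\ge0$ of the second with $|y_1-y_2|<1/4$. Since $\rho_k\ge0$ on $[k,\infty)$, we have $y_1<k$. Hence $y_2<c$ and $\rho_k(y_2)>0$. Therefore $\rho_k$ has a zero or a pole $\ell\in\{1,\dots,k\}$ between $y_1$ and $y_2$.

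If $\ell$ is a zero, Lemma~\ref{lem:rho} contradicts $|\rho_k(y_1)|=1$. If $\ell$ is a pole, then $\ell\le k-1$ and $\ell\equiv k-1\pmod 2$, so $k-y_2\ge3/4$. Since $\rho_k\rho_{k-1}=(y-k)/(y+k)$, Lemma~\ref{lem:rho} applied to $\rho_{k-1}$ gives
\[
\rho_k(y_2)\ge\frac53\cdot\frac{k-y_2}{k+y_2}\ge\frac{c-y_2}{k+y_2}>\frac{c-y_2}{c+y_2},
\]
which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Let $k=\lfloor n/2\rfloor$. Put $(J,J')=(J_k,J_{k-1})$ if $n$ is even, and $(J,J')=(\hat J_k,\hat J_{k-1})$ if $n$ is odd. From now on, $m_1,\dots,m_n$ denotes the sequence defining $J$. The key point, immediate from the definitions, is that $m_1=m_n=2k$ and
\[
J'=J(2k-m_2,\dots,2k-m_{n-1}).
\]
Put $p_i=m_i/2k$, and let $M$ be a large multiple of $4k$. Let $G_i$ be the tree whose root has $(1-p_i)M$ children, each of which has $p_iM$ children. In particular, $G_1=G_n=K_1$. The decorated path $G$ is a simple tree with an automorphism reversing the path, so (1) holds.

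Let $W$ be the space of vectors that are constant on each level of each $G_i$. It is $A$-invariant and contains $e_1$ and $e_n$. In the basis of normalized level indicators, $A|_W=\sqrt M\,D+N$, where $N$ is the adjacency matrix of the path and $D$ is block diagonal. The blocks of $D$ are $(0)$ for $i=1,n$, and
\[
\begin{pmatrix}0&\sqrt{1-p_i}&0\\ \sqrt{1-p_i}&0&\sqrt{p_i}\\0&\sqrt{p_i}&0\end{pmatrix}
\]
for the other $i$. This block has eigenvalues $0$ and $\pm1$, with unit eigenvectors whose root entries are $\sqrt{p_i}$ and $\sqrt{(1-p_i)/2}$, respectively. So the compression of $N$ to the kernel of $D$ is $J/2k$, and its compression to each of the other two eigenspaces is $J'/4k$.

Neither $D$ nor $N$ depends on $M$. By first-order perturbation theory, as $M\to\infty$ the eigenvalues of $A|_W$, with multiplicities, are within $o(1)$ of those of
\[
\frac{J}{2k},\qquad \sqrt M\,I+\frac{J'}{4k},\qquad -\sqrt M\,I+\frac{J'}{4k}.
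\]
By Lemmas~\ref{lem:even} and \ref{lem:odd}, they are simple for large $M$. They are at least $1/n-o(1)$ apart if $n$ is even, and at least $1/(4n-4)-o(1)$ apart if $n$ is odd. As $\Phi$ is contained in the spectrum of $A|_W$, the stated bounds follow.

Finally, simplicity forces each eigenvector in $W$ to be symmetric or antisymmetric under the reflection. So $1$ and $n$ are strongly cospectral, and (2) holds by \cite[Theorem 7]{CJS}.
\end{proof}

\section{No perfect state transfer across a bridge}\label{sec:pst}

The method of Section~\ref{sec:gen} needs only one bridge. We write $\|\cdot\|_1$ for the trace norm and use a theorem of Bhatia, Davis and McIntosh \cite{BDM} (see \cite[Section VII.2]{Bhatia} for the constant). If $S$ and $T$ are Hermitian matrices whose spectra are at distance $\delta>0$, then every matrix $Y$ of the appropriate size satisfies
\[
\|Y\|_1\le\frac{\pi}{2\delta}\,\|SY-YT\|_1.
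\]

\begin{theorem}\label{thm:bridge}
Let $u$ and $v$ be strongly cospectral vertices of a connected simple graph $G$. Suppose they are separated by a bridge $ab$, with $a$ on the side of $u$, and put $k=1+\min\{\dist(u,a),\dist(v,b)\}$. Then $\delta\le\pi/k$. If $u$ and $v$ are not adjacent and $G\ne P_3$, then also $\delta<\sqrt2$.
\end{theorem}

\begin{proof}
Let $f=1$ on the side of $u$ and $f=-1$ on the side of $v$. Then $Fy_j^-=y_j^+$ for $0\le j<k$, so $Y$ has at least $k$ singular values equal to $1$. The matrix $AF-FA=2(e_be_a^T-e_ae_b^T)$ has trace norm $4$. Compressing it to $K^+\oplus K^-$ and deleting the two diagonal blocks does not increase this norm, so $\|C\|_1\le2$. By \eqref{eq:YC} and the theorem just quoted, $k\le\|Y\|_1\le\pi/\delta$.

Now assume that $u$ and $v$ are not adjacent and that $\delta\ge\sqrt2$. Suppose first that $k\ge2$. Then equality holds throughout
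\[
4\le\delta^2\|Y\|_2^2\le\|C\|_2^2\le\|C\|_1^2\le4.
\]
So $C$ has rank one, and $|\theta-\mu|=\delta$ whenever $Y_{\theta\mu}\ne0$. The nonzero entries of $Y$ are in the same positions as those of $C$, so they fill a rectangle of rows and columns. At most one real number is at distance $\delta$ from two distinct given numbers, so this rectangle has only one row or only one column. This contradicts $\operatorname{rank}Y\ge2$.

The case $k=1$ also follows from \cite[Theorem 3.1]{Song}, but we give the argument. By symmetry, assume $a=u$, so that $b\ne v$. The vectors $P^\pm e_u=(e_u\pm e_v)/2$ are orthogonal to $e_b$ and have squared norm $1/2$. Hence
\[
2\le\delta^2\|Y\|_2^2\le\|C\|_2^2=2\|P^+e_b\|^2+2\|P^-e_b\|^2\le2.
\]
So $Y$ is the rank-one map sending $y_0^-$ to $y_0^+$, whose entries $2\psi_\theta(u)\psi_\mu(u)$ are all nonzero. It follows that $|\theta-\mu|=\sqrt2$ for all $\theta\in\Phi^+$ and $\mu\in\Phi^-$, and so one of these two sets is a singleton. Its element is $(y_0^\pm)^TAy_0^\pm=0$, so the support of $u$ lies in $\{0,\pm\sqrt2\}$. This support contains the spectral radius of $G$. As $G$ is connected and contains $P_3$, we get $G=P_3$.
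\end{proof}

There is \emph{perfect state transfer} between distinct vertices $u$ and $v$ if $\exp(\mathrm{i}tA)e_u$ is a multiple of $e_v$ for some $t>0$.

\begin{corollary}
If a connected simple graph has perfect state transfer between two vertices separated by a bridge, then it is $P_2$ or $P_3$.
\end{corollary}

\begin{proof}
By \cite[Theorems 13 and 14]{CJS}, the two vertices are strongly cospectral, and distinct eigenvalues in their support are at least $\sqrt2$ apart. If the vertices are not adjacent, Theorem~\ref{thm:bridge} gives $P_3$. If they are adjacent, the bridge joins them, and \cite[Theorem 11]{CGJvB} gives $P_2$.
\end{proof}

\section{Future research}

Two constants remain open. The first concerns simple decorated paths satisfying (1) and (2). For even $n$, we have shown that the supremum of $n\cdot\gap(G)$ lies between $n/(n+1)$ and $4$. We do not know whether it converges, or whether trees and general graphs have the same limit.

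The second concerns weighted decorated paths whose ends are only assumed to be strongly cospectral. There the best asymptotic constant lies between $4$ and $\sqrt2\,\pi\approx4.443$. It would be interesting to know whether the bounds of Theorem~\ref{thm:sym} hold in this generality.

\begin{thebibliography}{99}

\bibitem{Bhatia} R. Bhatia. \emph{Matrix Analysis}. Springer, 1997.

\bibitem{BDM} R. Bhatia, C. Davis and A. McIntosh. Perturbation of spectral subspaces and solution of linear operator equations. \emph{Linear Algebra Appl.} 52/53 (1983), 45--67.

\bibitem{CDEL} M. Christandl, N. Datta, A. Ekert and A. J. Landahl. Perfect state transfer in quantum spin networks. \emph{Phys. Rev. Lett.} 92 (2004), 187902.

\bibitem{CGJvB} G. Coutinho, C. Godsil, E. Juliano and C. M. van Bommel. Quantum walks do not like bridges. \emph{Linear Algebra Appl.} 652 (2022), 155--172.

\bibitem{CJS} G. Coutinho, E. Juliano and T. J. Spier. The spectrum of symmetric decorated paths. arXiv:2305.09406, 2023.

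\bibitem{CJS2} G. Coutinho, E. Juliano and T. J. Spier. No perfect state transfer in trees with more than 3 vertices. arXiv:2305.10199, 2023.

\bibitem{DK} C. Davis and W. M. Kahan. The rotation of eigenvectors by a perturbation. III. \emph{SIAM J. Numer. Anal.} 7 (1970), 1--46.

\bibitem{DS} P. Deift and B. Simon. Almost periodic Schr\"odinger operators. III. The absolutely continuous spectrum in one dimension. \emph{Comm. Math. Phys.} 90 (1983), 389--411.

\bibitem{GM} C. D. Godsil and B. D. McKay. A new graph product and its spectrum. \emph{Bull. Austral. Math. Soc.} 18 (1978), 21--28.

\bibitem{GS} C. Godsil and J. Smith. Strongly cospectral vertices. arXiv:1709.07975, 2017.

\bibitem{KXT} A. Kay, W. Xie and C. Tamon. A note on the speed of perfect state transfer. arXiv:1609.01854, 2016.

\bibitem{Song} X. Song. Perfect state transfer on unicyclic graphs. arXiv:2610.41572, 2026.

\bibitem{SVdJ} N. I. Stoilova and J. Van der Jeugt. An exactly solvable spin chain related to Hahn polynomials. \emph{SIGMA} 7 (2011), 033.

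\bibitem{Yung} M.-H. Yung. Quantum speed limit for perfect state transfer in one dimension. \emph{Phys. Rev. A} 74 (2006), 030303.

\end{thebibliography}

\end{document}
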